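\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Nm}{\operatorname{Norm}}

\begin{document}
\title[Polynomials arising from the Strong Factorial Conjecture]
{Irreducibility of polynomials arising from the Strong Factorial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive integers $m$ and $n$, let
\begin{align*}
f_{n,m}(x)=\sum^n_{j=0}\binom{n}{j}(mj)!\,x^j.
\end{align*}
These polynomials occur in the study of the Strong Factorial Conjecture of Edo and van den Essen.
Filaseta and Rocks proved that, for fixed $m$, they are irreducible for asymptotically more than
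two thirds of all $n$. We prove that they are irreducible for all but finitely many $n$, namely
whenever $\log\log n\ge 100m$. More generally, for integers $0\le a<b$, the polynomial
$\int_0^\infty(z^a+xz^b)^ne^{-z}dz$ is irreducible with Galois group $A_n$ or $S_n$ for every $n$ beyond an
effectively computable bound. Consequently, binomials in one variable satisfy the assertion of the
Strong Factorial Conjecture at all large exponents, uniformly in their coefficients.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $m$ and $n$, we put
\begin{align*}
f_{n,m}(x)=\sum^n_{j=0}\binom{n}{j}(mj)!\,x^j.
\end{align*}
Let $\cL$ be the linear functional on $\C[z_1, \ldots, z_s]$ which sends $z_1^{i_1}\cdots z_s^{i_s}$ to
$i_1!\cdots i_s!$. The Strong Factorial Conjecture of Edo and van den Essen \cite{EE} states that if $F$ has
exactly $t\ge 1$ non-zero terms, then $\cL(F^n), \ldots, \cL(F^{n+t-1})$ are not all zero, for any $n\ge 1$.
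They showed that it contains Furter's Rigidity Conjecture as a special case. For integers $0\le a<b$, we write
$m=b-a$ and
\begin{align*}
f^{(a,b)}_n(x)=\cL\big((z^a+xz^b)^n\big)=\int^\infty_0(z^a+xz^b)^ne^{-z}dz=\sum^n_{j=0}\binom{n}{j}(an+mj)!\,x^j,
\end{align*}
so that $f_{n,m}=f_n^{(0,m)}$. For binomials in one variable, the conjecture says that $f^{(a,b)}_n$ and
$f^{(a,b)}_{n+1}$ have no common zero. This holds whenever $f^{(a,b)}_{n+1}$ is irreducible. Here and below,
irreducibility is over $\Q$.

Two of these families are classical. The polynomial $x^nf_{n,1}(1/x)/n!$ is the truncated exponential series,
which is irreducible by a theorem of Schur \cite{schur}; see also Coleman \cite{coleman}. The polynomial
$f^{(1,2)}_n(x/2)/n!$ is the Bessel polynomial. Its irreducibility was proved by Filaseta \cite{Fil} for
large $n$ and by Filaseta and Trifonov \cite{FT} for all $n$. Much less is known for $m>1$. Rocks \cite{rocks}
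proved that $f_{n,m}$ is irreducible when $n$ is a power of a prime exceeding $m$. Filaseta and Rocks \cite{FR}
proved that, for fixed $m$, the set of $n$ for which $f_{n,m}$ is irreducible has lower density greater than
$\frac{2}{3}$. This left open whether $f_{n,m}$ can be reducible for infinitely many $n$, or even for a positive
proportion of $n$. We show that it cannot.

\begin{theorem}\label{FRthm}
Let $m\ge 1$ and $\log\log n\ge 100m$. Then $f_{n,m}(x)$ is irreducible.
\end{theorem}

The same conclusion holds in large degree for every binomial in one variable, and we can also describe the Galois group.

\begin{theorem}\label{ab}
Let $0\le a<b$ be integers. There is an effectively computable number $n_0=n_0(a,b)$ such that
$f^{(a,b)}_n(x)$ is irreducible for $n\ge n_0$. For these $n$, its Galois group is $A_n$ or $S_n$, and it is $S_n$
if $n\equiv 2, 3\pmod 4$. We may take $n_0(0,b)=\exp\exp(100b)$.
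\end{theorem}

\begin{coro}\label{sfc}
Let $0\le a<b$ and let $F=\lambda_1z^a+\lambda_2z^b\neq 0$ with $\lambda_1, \lambda_2\in \C$. If $\cL(F^n)=0$ for some
$n\ge n_0(a,b)$, then $\cL(F^{n'})\neq 0$ for every positive integer $n'\neq n$.
\end{coro}

In particular, the Relatively Prime Conjecture of \cite[Section 3.2]{EE} holds for all large $n$ when the two
exponent vectors differ in only one coordinate. This includes $F=1+\lambda z^3$, which is given there as an example
where the method of recurrences does not apply directly. Our results say nothing about $n<n_0$, so they do not
prove either conjecture in full. For given $a$ and $b$, they leave only finitely many exponents to be examined.

The main step towards Theorem \ref{FRthm} is the following lower bound for the degree of a zero. Its proof makes
no use of the prime factors of $n$.

\begin{theorem}\label{small}
Let $m\ge 1$ and $\log\log n\ge 100m$. Then every zero of $f_{n,m}(x)$ has degree greater than $(\log n)^{1/3}$ over $\Q$.
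\end{theorem}

Section $2$ contains notation and the results on primes that we quote, and Section $3$ contains the lemmas on Newton
polygons. We prove Theorem \ref{small} in Section $4$ and exclude factors of large degree in Section $5$.
Theorems \ref{FRthm} and \ref{ab} and Corollary \ref{sfc} are deduced in Section $6$.

A factor of large degree $k$ is excluded by the method of Schur \cite{schur} and Filaseta \cite{Fil}, which uses a
large prime dividing $n(n-1)\cdots(n-k+1)$. We find a suitable prime by a count modelled on Erd\H{o}s's proof
\cite{erdos} of Sylvester's theorem. For small $k$ there may be no such prime. If $a\ge 1$, the primes dividing
$an+1$ can be used as well; the use of a second linear form in $n$ goes back to Filaseta and Lam \cite{FL}. If $a=0$,
this form is constant and a new argument is needed. We cut the vanishing sum which defines a zero into two parts
and divide by the term at the cut, somewhat as in Fourier's proof of the irrationality of $e$. The result is a non-zero
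algebraic number whose conjugates are all small. At each prime, one of the two parts shows that this number is nearly
integral, on average over the position of the cut. This contradicts the product formula.

\section{Preliminaries}

We keep the notation $m=b-a$. It is convenient to work with the monic polynomial
\begin{align*}
g(y)=\frac{y^nf^{(a,b)}_n(1/y)}{(an)!}=\sum^n_{j=0}c_jy^{n-j}\in \Z[y], \qquad c_j=\binom{n}{j}\frac{(an+mj)!}{(an)!}.
\end{align*}
Its zeros are the reciprocals of the zeros of $f^{(a,b)}_n$. By a factor of $g$ we mean a monic factor in $\Z[y]$.
For $0\le \ell\le n$, put
\begin{align}\label{Q}
Q_\ell=\frac{c_n}{c_{n-\ell}}=\binom{n}{\ell}^{-1}\prod^{m\ell-1}_{t=0}(bn-t), \quad {\rm so \ that} \quad
\frac{g(y)}{c_n}=\sum^n_{\ell=0}\frac{y^\ell}{Q_\ell}.
\end{align}

The letter $p$ always denotes a prime, and $\nu=\nu_p$ is the valuation on $\overline{\Q}_p$ with $\nu(p)=1$.
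Legendre's formula gives $\nu(d!)\le \frac{d}{p-1}$ and $\nu\big(\binom{N}{d}\big)\le \frac{\log N}{\log p}$ for
$1\le d\le N$. The product in \eqref{Q} equals $(m\ell)!\binom{bn}{m\ell}$, and therefore
\begin{align}\label{triv}
\nu(Q_\ell)\le \frac{m\ell}{p-1}+\frac{\log (bn)}{\log p}.
\end{align}

Let $\pi(x)$ be the number of primes up to $x$, and let $\vartheta(x)$ and $\psi(x)$ be the Chebyshev functions.

\begin{lemma}\label{primes}
$(i)$ For $x>1$, we have
\begin{align*}
\pi(x)<\frac{1.26x}{\log x}, \qquad \psi(x)<1.04x, \qquad \sum_{p\le x}\frac{\log p}{p}<\log x.
\end{align*}
$(ii)$ For $n\ge e^{100}$, there is a prime $p$ with $n-\frac{3n}{\log n}<p\le n-3$.
\end{lemma}

\begin{proof}
Part $(i)$ is due to Rosser and Schoenfeld \cite{RS}. They also proved that $|\vartheta(x)-x|<\frac{x}{2\log x}$ for
$x\ge 563$. Hence
\begin{align*}
\vartheta(n-3)-\vartheta\Big(n-\frac{3n}{\log n}\Big)>\frac{3n}{\log n}-3-\frac{n}{\log (n/2)}>0,
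\end{align*}
which gives $(ii)$.
\end{proof}

For a finite non-empty set $S$ of primes and an integer $N\ne 0$, let $[N]_S=\prod_{p\in S}p^{\nu_p(N)}$. The next
result is due to Gross and Vincent \cite{GV}; see also \cite[Theorem A]{BEG}. We need it only when $a\ge 1$.

\begin{lemma}\label{Spart}
Let $P(X)\in \Z[X]$ have at least two distinct zeros. There are effectively computable positive numbers $\kappa_1$ and
$\kappa_2$, depending only on $P$ and $S$, such that $[P(n)]_S<\kappa_2|P(n)|^{1-\kappa_1}$ for every integer $n\neq 0$
with $P(n)\ne 0$.
\end{lemma}

\section{Newton Polygons}

The Newton polygon of $g$ with respect to $p$ is the lower boundary of the convex hull of the points $(j, \nu(c_j))$,
$0\le j\le n$. An edge of slope $\sigma$ and horizontal length $d$ corresponds to exactly $d$ zeros of $g$ in
$\overline{\Q}_p$ of valuation $\sigma$. We first exhibit a long edge.

\begin{lemma}\label{block}
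Let $\frac{n}{2}<p\le n$ and $p>2b$. Then $g$ has an irreducible factor of degree at least $p$, and $p$ divides the order
of the Galois group of $g$.
\end{lemma}

\begin{proof}
Write $n=p+h$, so that $0\le h<p$. Since $p^2>bn$, we have
\begin{align*}
\nu(c_j)-\frac{mj}{p}=\epsilon_j-\Big\{\frac{an+mj}{p}\Big\}+\Big\{\frac{an}{p}\Big\},
\end{align*}
where braces denote the fractional part, and $\epsilon_j=\nu\big(\binom{n}{j}\big)$ is $1$ for $h<j<p$ and $0$
otherwise. The minimum of the right hand side can be attained only where $\epsilon_j=0$. These indices form the pairs
$\{j, j+p\}$ with $0\le j\le h$. The right hand side is constant on each pair, and it takes different values on
different pairs because $p\nmid m$. So the minimum is attained on exactly one pair, and the Newton polygon has an edge
of slope $\frac{m}{p}$. A zero of valuation $\frac{m}{p}$ generates an extension of $\Q_p$ whose ramification index is
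divisible by $p$. Both assertions follow.
\end{proof}

The following is a form of Filaseta's criterion \cite[Lemma 2]{Fil}.

\begin{lemma}\label{crit}
Suppose that $g$ has a factor of degree $k\ge 1$ and that $p|c_j$ for $k\le j\le n$. Then
$\nu(Q_\ell)\ge \frac{\ell}{k}$ for some $\ell$ with $1\le \ell\le n$.
\end{lemma}

\begin{proof}
Modulo $p$, the polynomial $g$ is divisible by $y^{n-k+1}$. So the constant term of the factor is divisible by $p$, and
one of its zeros $\al$ has $\nu(\al)\ge \frac{1}{k}$. Since $\sum_{\ell\ge 1}\al^\ell/Q_\ell=-1$ by \eqref{Q}, we have
$\nu(\al^\ell/Q_\ell)\le 0$ for some $\ell\ge 1$.
\end{proof}

\begin{lemma}\label{powers}
Suppose that $g$ has a factor of degree $k\ge 1$.

\noindent
$(i)$ Let $0\le h<k$, let $p>4bk$ divide $n-h$, and put $q=p^{\nu(n-h)}$. Then $q\log p\le 4bk\log (bn)$.

\noindent
$(ii)$ Let $a\ge 1$, let $p>4b^2k$ divide $an+1$, and put $q=p^{\nu(an+1)}$. Then $q\log p\le 4b^2k\log (bn)$.
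\end{lemma}

\begin{proof}
In each part we assume that the stated inequality is false. We check that $p|c_j$ for $j\ge k$ and that
$\nu(Q_\ell)<\frac{\ell}{k}$ for $1\le \ell\le n$, contrary to Lemma \ref{crit}.

$(i)$ If $k\le j<p$, then $p|\binom{n}{j}$. If $j\ge p$, then $p$ divides $(an+1)\cdots (an+mj)$. Thus $p|c_j$ for
$j\ge k$. For $\ell\ge \frac{q}{2b}$, we get from \eqref{triv} that
\begin{align*}
\nu(Q_\ell)<\frac{\ell}{4k}+\frac{q}{4bk}\le \frac{3\ell}{4k}.
\end{align*}
Let $\ell<\frac{q}{2b}$ and $0\le t<m\ell$. We have $bn-t=b(n-h)+(bh-t)$, where $0\le bh<p$ and $0\le t<q$. Therefore
\begin{align*}
\nu(bn-t)=\begin{cases}
0 & {\rm if} \ t<bh,\\
\nu(q) & {\rm if} \ t=bh,\\
\nu(t-bh) & {\rm if} \ t>bh.
\end{cases}
\end{align*}
If $m\ell\le bh$, this gives $\nu(Q_\ell)\le 0$. Otherwise $\ell>h$, and so
$\nu\big(\binom{n}{\ell}\big)\ge \nu(q)-\nu(\ell!)$. Then
\begin{align*}
\nu(Q_\ell)\le \nu\big((m\ell-1-bh)!\big)+\nu(\ell!)\le \frac{(m+1)\ell}{p-1}\le \frac{\ell}{2k}.
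\end{align*}

$(ii)$ Here $p|c_j$ for all $j\ge 1$. For $\ell\ge \frac{q}{b^2}$, we get from \eqref{triv} that
\begin{align*}
\nu(Q_\ell)<\frac{\ell}{4k}+\frac{q}{4b^2k}\le \frac{\ell}{2k}.
\end{align*}
Let $\ell<\frac{q}{b^2}$. The numbers $b+at$ with $0\le t<m\ell$ are distinct positive integers not exceeding
$m+am\ell\le b^2\ell<q$. Since $p\nmid a$ and $a(bn-t)=b(an+1)-(b+at)$, we have $\nu(bn-t)=\nu(b+at)$. Hence
\begin{equation*}
\nu(Q_\ell)\le \nu\big((b^2\ell)!\big)\le \frac{b^2\ell}{p-1}\le \frac{\ell}{4k}. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{small}}

In this section $a=0$, $b=m$ and $\La=\log n$. The hypothesis gives
\begin{align}\label{sizes}
\log \La\ge 100m\ge 100 \quad {\rm and} \quad \La^{10}<n^{1/100},
\end{align}
and the numerical inequalities below follow from these. By \eqref{Q}, we have $Q_\ell=R_1R_2\cdots R_\ell$, where
\begin{align*}
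R_i=mi\prod_{m(i-1)<t<mi}(mn-t) \qquad (1\le i\le n).
\end{align*}
Thus $R_i$ is a product of $m$ positive integers not exceeding $mn$, namely $mi$ and the $m-1$ numbers $mn-t$.
We call them the \emph{terms} of $R_i$. Terms are always counted with multiplicity.

\begin{lemma}\label{count}
Let $0\le u<u+d\le n$ and $\theta=\frac{m}{p-1}$. For $e\ge 1$, the number of terms of $R_{u+1}, \ldots, R_{u+d}$
divisible by $p^e$ differs from $md/p^e$ by at most $2$. If $E$ is the largest valuation of one of these terms, then
\begin{align}\label{V}
\theta d-2-\frac{2\log (md)}{\log p}\le \nu(R_{u+1}\cdots R_{u+d})\le \theta d+2E.
\end{align}
\end{lemma}

\begin{proof}
Replace each term $mi$ by $m(n-i+1)$. We obtain $md$ consecutive integers, and the number of multiples of $p^e$ among
them differs from $md/p^e$ by at most $1$. Each of the conditions $p^e|mi$ and $p^e|m(n-i+1)$ says that $i$ lies in a
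certain residue class modulo $p^e/\gcd(p^e, m)$. As $i$ runs through an interval, the replacement changes the count
by at most $1$. This proves the first assertion.

Summing over $1\le e\le E$ gives the upper bound in \eqref{V}. For the lower bound we sum over $1\le e\le E_0$, where
$p^{E_0}\le md<p^{E_0+1}$, and use
\begin{equation*}
\sum^{E_0}_{e=1}\frac{md}{p^e}=\theta d-\frac{md}{(p-1)p^{E_0}}\ge \theta d-2. \qedhere
\end{equation*}
\end{proof}

Next we show that the zeros of $g$ are much larger than the first few $R_i$.

\begin{lemma}\label{zerofree}
Every complex zero $y$ of $g$ satisfies $|y|>n^{1/5}m(mn)^{m-1}$. In particular, $R_i/|y|<in^{-1/5}$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
Put $N=mn$ and $w=ny/N^m$. We have to show that $g(y)\ne 0$ if $|w|\le n^{1/5}$. For an integer $j\ge 0$, let $\mu_j$ be
the probability measure $z^je^{-z}dz/j!$ on $(0, \infty)$. By \eqref{Q},
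\begin{align*}
\frac{g(y)}{c_n}=\int^\infty_0(1+yz^{-m})^n\,d\mu_N(z).
\end{align*}
Let $\eta=n^{-1/4}$, let $J$ be the interval $|z-N|\le \eta N$, and let $J'$ be its complement in $(0, \infty)$.
For $z\in J$, we have $yz^{-m}=\frac{w}{n}(\frac{N}{z})^m$ and $|(\frac{N}{z})^m-1|\le 2m\eta$. Hence
\begin{align*}
|n\log (1+yz^{-m})-w|\le 2m\eta |w|+\frac{4|w|^2}{n}<\frac{1}{10},
\end{align*}
and so
\begin{align}\label{onJ}
|e^{-w}(1+yz^{-m})^n-1|<\frac{1}{5} \quad {\rm for} \ z\in J.
\end{align}

Put $W=n^{1/4}$, so that $W\ge e^m|w|$. Since $N(N-1)\cdots (N-m\ell+1)\ge (N/e)^{m\ell}$, we have
$|y|^\ell/Q_\ell\le W^\ell/\ell!$. Expanding by the binomial theorem, we get
\begin{align}\label{offJ}
\int_{J'}|1+yz^{-m}|^n\,d\mu_N\le \sum^n_{\ell=0}\frac{|y|^\ell}{Q_\ell}\mu_{N-m\ell}(J')
\le \sum^n_{\ell=0}\frac{W^\ell}{\ell!}\mu_{N-m\ell}(J').
\end{align}
Let $0\le \ell\le \sqrt n$ and $M=N-m\ell+1$. Then $|M-N|\le \frac{\eta N}{4}$, so that $|z-M|\ge \frac{3\eta N}{4}$ on
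$J'$. For $|\tau|\le \frac{1}{2}$, we have
\begin{align*}
\int^\infty_0e^{\tau(z-M)}d\mu_{M-1}=e^{-\tau M}(1-\tau)^{-M}\le e^{M\tau^2}\le e^{2N\tau^2}.
\end{align*}
Taking $\tau=\pm\frac{\eta}{4}$, we obtain
\begin{align*}
\mu_{N-m\ell}(J')\le 2e^{-N\eta^2/16}\le 2e^{-\sqrt n/16}.
\end{align*}
In particular, $\mu_N(J')<\frac{1}{10}$. Also $\sum_{\ell>\sqrt n}W^\ell/\ell!\le e^{eW-\sqrt n}$. Therefore the right hand
side of \eqref{offJ} is at most $3e^{3W-\sqrt n/16}<\frac{1}{10}e^{-|w|}$. Together with \eqref{onJ}, this gives
\begin{align*}
\Big|e^{-w}\frac{g(y)}{c_n}-1\Big|<\frac{1}{5}+\frac{1}{10}+\frac{1}{10}<1.
\end{align*}
Thus $g(y)\neq 0$. The last assertion follows from $R_i\le mi(mn)^{m-1}$.
\end{proof}

We now prove Theorem \ref{small}. Suppose that $g$ has a zero $\al$ of degree $k\le \La^{1/3}$. It is a non-zero
algebraic integer. Let $K=\Q(\al)$ and $H=\lceil \La^4\rceil$. For an integer $r$ with $H<r\le 2H$, we divide the equation
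$\sum_\ell \al^\ell/Q_\ell=0$ by $\al^r/Q_r$ and separate the indices $\ell<r$ from the indices $\ell\ge r$. This gives two
expressions for one element $\rho_r$ of $K$:
\begin{align}
\rho_r&=\sum^r_{d=1}\frac{R_rR_{r-1}\cdots R_{r-d+1}}{\al^d},\label{left}\\
\rho_r&=-1-\sum^{n-r}_{d=1}\frac{\al^d}{R_{r+1}R_{r+2}\cdots R_{r+d}}.\label{right}
\end{align}

Consider \eqref{left} under any embedding of $K$ into $\C$. By Lemma \ref{zerofree}, the first summand, and the ratio of
each summand to the preceding one, have absolute value less than $2Hn^{-1/5}<\frac{1}{2}n^{-1/6}$. So the first summand
exceeds the sum of all the others in absolute value, and $0<|\rho_r|<n^{-1/6}$. Hence
\begin{align*}
0<|\Nm_{K/\Q}(\rho_r)|<n^{-k/6}.
\end{align*}
For a prime $p$ and each of the $k$ embeddings $\iota$ of $K$ into $\overline{\Q}_p$, put
\begin{align*}
D_{p,\iota}(r)=\max\big(0, -\nu(\iota\rho_r)\big), \qquad A_{p,\iota}=\frac{\log p}{H}\sum_{H<r\le 2H}D_{p,\iota}(r).
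\end{align*}
We have $\log |\Nm_{K/\Q}(\rho_r)|=\sum_p\sum_\iota \nu(\iota\rho_r)\log p$. Averaging over $r$, we obtain
\begin{align}\label{lower}
\sum_p\sum_\iota A_{p,\iota}>\frac{k\La}{6}.
\end{align}

We shall contradict \eqref{lower}. Fix $p$ and $\iota$, and put $\sigma=\nu(\iota\al)$ and $\theta=\frac{m}{p-1}$. Then
$\sigma$ is a non-negative rational number with denominator at most $k$. There are three cases.

\medskip
\noindent
{\bf Case I:} $\sigma=0$. Every summand in \eqref{left} is integral, and so $A_{p,\iota}=0$.

\medskip
\noindent
{\bf Case II:} $0<\sigma\le \theta$. As $\sigma\ge \frac{1}{k}$, we have $p\le mk+1$. By the lower bound in \eqref{V}, every
summand in \eqref{left} has valuation at least $-2-\frac{2\log (2mH)}{\log p}$. Hence
\begin{align*}
A_{p,\iota}\le 2\log \big(2mH(mk+1)\big)\le 12\log \La.
\end{align*}
At most $mk^2$ pairs $(p, \iota)$ fall under this case. Their total contribution to \eqref{lower} is at most
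\begin{align}\label{II}
12mk^2\log \La.
\end{align}

\medskip
\noindent
{\bf Case III:} $\sigma>\theta$. We first observe that
\begin{align*}
\sigma-\theta\ge \delta:=\frac{1}{2mk^2}.
\end{align*}
Indeed, if $p-1\le 2mk$, then $\sigma-\theta$ is a positive rational number with denominator at most
$k(p-1)\le 2mk^2$. Otherwise $\sigma-\theta\ge \frac{1}{k}-\frac{1}{2k}\ge \delta$.

Suppose that $D_{p,\iota}(r)>0$. Then for some $d\ge 1$, the $d$-th summand in \eqref{right} has valuation at most
$-D_{p,\iota}(r)$. By the upper bound in \eqref{V}, there are an index $i$ with $r<i\le r+d$ and a term $s$ of $R_i$ such that
\begin{align*}
0<D_{p,\iota}(r)\le 2\nu(s)-\delta d.
\end{align*}
We assign one such term to $r$. We have $D_{p,\iota}(r)\le 2\nu(s)$ and $0<i-r<2\nu(s)/\delta$. So a given term $s$ of a
given $R_i$ is assigned to at most $2\nu(s)/\delta$ values of $r$. From $s\le mn$ we get
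\begin{align}\label{vs}
\nu(s)\le 2\La \quad {\rm and} \quad \nu(s)\log p\le 2\La.
\end{align}
Thus $i-r<8mk^2\La\le H$, and $H<i\le 3H$. It follows that
\begin{align*}
\sum_{H<r\le 2H}D_{p,\iota}(r)\le \frac{4}{\delta}\sum_s\nu(s)^2,
\end{align*}
where $s$ now runs through the $2mH$ terms of $R_{H+1}, \ldots, R_{3H}$. Let $E$ be the largest valuation of one of these
terms. By Lemma \ref{count},
\begin{align*}
\sum_s\nu(s)^2\le \sum^E_{e=1}(2e-1)\Big(\frac{2mH}{p^e}+2\Big)\le 2mH\frac{p+1}{(p-1)^2}+2E^2\le \frac{12mH}{p}+2E^2.
\end{align*}
The bounds \eqref{vs} hold for every term, so $E^2\log p\le 4\La^2$. Therefore
\begin{align}\label{Ap}
A_{p,\iota}\le 8mk^2\Big(\frac{12m\log p}{p}+\frac{8}{\La^2}\Big).
\end{align}

It remains to sum over the primes occurring in this case. They all divide the non-zero integer $\Nm_{K/\Q}(\al)$. Since
$c_j\le (n(mn)^m)^j$, every complex zero of $g$ has absolute value at most $2n(mn)^m\le n^{3m}$. So the number of these
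primes is at most $3mk\La/\log 2\le \La^2$. Treating separately the primes up to $\La^2$ and those exceeding $\La^2$, we see
from Lemma \ref{primes} $(i)$ that the sum of $\frac{\log p}{p}$ over them is at most $4\log \La$. By \eqref{Ap}, the total
contribution of Case III to \eqref{lower} is at most
\begin{align}\label{III}
8mk^3(48m\log \La+8).
\end{align}

\medskip
The sum of \eqref{II} and \eqref{III} is at most $400m^2k^3\log \La$. So \eqref{lower} gives
\begin{align*}
\La<2400m^2k^2\log \La.
\end{align*}
Since $m\le \frac{1}{100}\log \La$ and $k\le \La^{1/3}$, we obtain $\La^{1/3}<(\log \La)^3$. This is false for
$\log \La\ge 100$, and Theorem \ref{small} is proved.
\qed

\section{Proof that $g$ has no factor of large degree}

We return to arbitrary $0\le a<b$.

\begin{lemma}\label{large}
Let $\log n\ge 3e^{32b}$. Then $g$ has no factor of degree $k$ with $e^{32b}<k\le \frac{n}{2}$.
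\end{lemma}

\begin{proof}
Suppose that there is such a factor. By Lemma \ref{primes} $(ii)$ and Lemma \ref{block}, the polynomial $g$ has an
irreducible factor of degree greater than $n-\frac{3n}{\log n}>\frac{n}{2}$. Hence $k<\frac{3n}{\log n}\le ne^{-32b}$. Thus
$\log k$ and $\log \frac{n}{k}$ both exceed $32b$. One of them is at least $\frac{1}{2}\log n$, and so
\begin{align}\label{prod}
\log k\cdot \log \frac{n}{k}>16b\log n.
\end{align}

We now estimate $\binom{n}{k}$ through its prime factorization. Each prime $p\le 4bk$ contributes a factor at most $n$.
A prime $p>4bk$ dividing $\binom{n}{k}$ divides exactly one of the numbers $n-h$ with $0\le h<k$, and it contributes the
prime power $q=p^{\nu(n-h)}$. By Lemma \ref{powers} $(i)$, we have
\begin{align*}
q\le X:=\frac{4bk\log (bn)}{\log k}.
\end{align*}
Using Lemma \ref{primes} $(i)$ and $b\le n$, we obtain
\begin{align*}
k\log \frac{n}{k}\le \log \binom{n}{k}&\le \pi(4bk)\log n+\psi(X)\\
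&\le \frac{4bk}{\log k}\big(1.26\log n+1.04\log (bn)\big)<\frac{16bk\log n}{\log k}.
\end{align*}
This contradicts \eqref{prod}.
\end{proof}

\section{Proof of Theorems \ref{FRthm} and \ref{ab}}

\subsection{Proof of Theorem \ref{FRthm}}
Let $a=0$ and $b=m$. We have $\log n\ge e^{100m}>3e^{32m}$. If $g$ is reducible, then by Lemma \ref{large} it has a factor
of degree $k$ with $1\le k\le e^{32m}<(\log n)^{1/3}$. This contradicts Theorem \ref{small}.
\qed

\subsection{Proof of Theorem \ref{ab}}
We first prove irreducibility. By Theorem \ref{FRthm}, we may take $a\ge 1$. Suppose that $\log n\ge 3e^{32b}$ and that $g$
is reducible. By Lemma \ref{large}, it has a factor of degree $k$ with $1\le k\le e^{32b}$. Let $B=4b^2e^{32b}$, let $S$ be the
set of primes up to $B$, and put
\begin{align*}
P(X)=X(aX+1), \qquad Y=B\log (bn).
\end{align*}
Let $p\notin S$ divide $P(n)$ and let $q=p^{\nu(P(n))}$. Since $n$ and $an+1$ are coprime, Lemma \ref{powers} gives
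$q\log p\le Y$. Thus $q\le Y$ in all cases, and $q\le \frac{2Y}{\log Y}$ if $p>\sqrt Y$. Therefore
\begin{align*}
\log \frac{P(n)}{[P(n)]_S}\le \sqrt Y\log Y+\psi\Big(\frac{2Y}{\log Y}\Big)\le \frac{C\log n}{\log\log n},
\end{align*}
where $C$ is effectively computable in terms of $b$. By Lemma \ref{Spart}, the left hand side exceeds
$2\kappa_1\log n-\log \kappa_2$. Hence $n$ is bounded by an effectively computable number depending only on $a$ and $b$.

Now let $a\ge 0$ and $\log n\ge 3e^{32b}$, and suppose that $g$ is irreducible. We determine its Galois group $G$ by the
argument used in \cite{coleman}. By Lemma \ref{primes} $(ii)$ and Lemma \ref{block}, the order of $G$ is divisible by a prime
$p$ with $\frac{n}{2}<p\le n-3$. So the transitive group $G$ contains a $p$-cycle, and it is primitive because
$p>\frac{n}{2}$. By Jordan's theorem \cite[Theorem 13.9]{wielandt}, a primitive group of degree $n$ containing a cycle of
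prime length at most $n-3$ contains $A_n$.

Finally, let $x$ be real. The integral defining $f^{(a,b)}_n(x)$ is positive if $n$ is even, and its derivative
$n\int^\infty_0z^b(z^a+xz^b)^{n-1}e^{-z}dz$ is positive if $n$ is odd. So $f^{(a,b)}_n$ has at most one real zero, and
complex conjugation acts on the zeros as a product of $\lfloor \frac{n}{2}\rfloor$ disjoint transpositions. This
permutation is odd if $n\equiv 2, 3\pmod 4$, and then $G=S_n$.
\qed

\subsection{Proof of Corollary \ref{sfc}}
Since $\cL(F^n)=0$, both $\lambda_1$ and $\lambda_2$ are non-zero, and $x=\lambda_2/\lambda_1$ is a zero of $f^{(a,b)}_n$. By
Theorem \ref{ab}, it has degree $n$ over $\Q$. Suppose that $\cL(F^{n'})=0$. Then $x$ is a zero of $f^{(a,b)}_{n'}$, so
$n'\ge n\ge n_0$. Hence $f^{(a,b)}_{n'}$ is irreducible as well, and $n'=n$.
\qed

\end{document}
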